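\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{crl}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{nota}[lem]{Notation}
\newtheorem{rque}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\G{\mathbb{G}}
\newcommand\cP{\mathcal{P}}
\newcommand\cH{\mathcal{H}}
\newcommand\cR{\mathcal{R}}
\newcommand\bi{\mathbf{i}}
\newcommand\bj{\mathbf{j}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The Haagerup property for easy quantum reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lemeux proved that the duals of the quantum reflection groups $H_N^{s+}$ have the Haagerup property. We give a necessary and sufficient condition for the Haagerup property of the dual of an arbitrary easy quantum subgroup $\G\subset H_N^{s+}$, for all $N\ge2$ and $1\le s\le\infty$. Outside the free case we prove that $L^\infty(\G)=L(W)\rtimes\Z_N$ for an explicit finitely generated group $W$, so that $\widehat\G$ has the Haagerup property exactly when $W$ does. For $N\ge3$, we deduce that the diagonal group decides the question for all easy $\G\subset H_N^{s+}$ if and only if $s$ is $1$ or a prime. For every other $s$ there is an example with diagonal group $\Z_s^{*N}$ whose dual fails the Haagerup property. The case $s=2$ gives a criterion for all orthogonal easy quantum groups.
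\end{abstract}

\maketitle

\section*{Introduction}

The Haagerup property asks that the constant function $1$ on a discrete group be a pointwise limit of positive definite functions vanishing at infinity. Amenable groups and free groups have it \cite{Haa79}, while infinite groups with property $(T)$ do not. It can be read on the group von Neumann algebra \cite{Cho83}, and the same is true for duals of compact quantum groups of Kac type \cite{DFSW16}.

Brannan established the property for the duals of $O_N^+$, $U_N^+$ and $S_N^+$ \cite{Bra12,Bra13}. Lemeux \cite{Lem15} extended this to the quantum reflection groups $H_N^{s+}$, with $N\ge4$ and $s<\infty$. Later work treats $H_N^{s+}$ as a free wreath product. Central approximation properties of such products were obtained in \cite{DFY14,LT16}, and Fima and Troupel \cite{FT24,FT25} proved that the dual of a free wreath product has the Haagerup property if and only if the duals of both factors do.

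Now $H_N^{s+}$ is the largest member of a wide family, formed by its quantum subgroups which are easy in the sense of \cite{BS09,TW17}. We call them \emph{easy quantum reflection groups}. For $s=2$ they were classified by Raum and Weber \cite{RW15,RW16}. For general $s$ they come from two-coloured partitions, on which see \cite{TW17,Man22}. The results above apply to the free wreath products in this family. The semi-direct products of \cite{RW15} are also understood, since their von Neumann algebra is $L(\Gamma)\otimes C(S_N)$, where $\Gamma$ is the diagonal group.

The aim of this paper is to treat the whole family. Let $\G$ be an easy quantum reflection group with fundamental corepresentation $(u_{ij})$, and put $p_{ij}=u_{ij}u_{ij}^*$. If the $p_{ij}$ do not commute, then $\G$ is a free quantum group, and the Haagerup property follows from the known results. Our results are the following.
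\begin{enumerate}
\item In all other cases
$$L^\infty(\G)\simeq L(W)\rtimes\Z_N,$$
where $W$ is the semi-direct product of a graph product of cyclic groups by $\Gamma$ (Theorem \ref{structure}). Hence $\widehat\G$ has the Haagerup property if and only if $W$ does (Theorem \ref{main}).
\item For $N\ge3$, the equivalence ``$\widehat\G$ has the Haagerup property if and only if $\Gamma$ does'' holds for all easy $\G\subset H_N^{s+}$ exactly when $s$ is $1$ or a prime (Theorem \ref{prime}). For these $s$, only semi-direct products can fail the property. For composite or infinite $s$, it can fail even with $\Gamma=\Z_s^{*N}$.
\item For $N\ge3$, this equivalence holds for every orthogonal easy quantum group (Corollary \ref{orth}).
\end{enumerate}

The method of \cite{Lem15} does not extend to this setting. It uses states coming from points close to $N$ in the spectrum of $\sum_ip_{ii}$, and this spectrum is finite when the $p_{ij}$ commute. We use neither fusion rules nor a classification of the subgroups of $H_N^{s+}$. We show directly that each partition relation amounts to group relations and commutation relations, arranged along a tree, and then compute the Haar state. On the group side, the positive results rest on a theorem of Cornulier, Stalder and Valette \cite{CSV12}, and the counterexamples on a mechanism discovered by Chifan and Ioana \cite{CI11}.

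Section \ref{prelim} contains the definitions and the facts we need on coideals and graph products. In Section \ref{relations} we analyse the relations of an easy quantum reflection group. Section \ref{crossed} gives the crossed product decomposition, and Section \ref{HAP} the results on the Haagerup property.

\section{Preliminaries}\label{prelim}

All compact quantum groups $\G$ are of Kac type. We write $C(\G)$ for the full $C^*$-algebra, $\Pol(\G)$ for the dense Hopf $*$-algebra and $h$ for the Haar state, which is a faithful trace on $\Pol(\G)$. We fix $N\ge2$ and put $[N]=\{1,\dots,N\}$, $\nu=(N-1)!$ and $\Z_\infty=\Z$.

\subsection{Haagerup property and coideals}

\begin{defi}
The dual $\widehat\G$ has the Haagerup property if the identity of $L^\infty(\G)$ is a pointwise $L^2$-limit of normal, unital, completely positive, $h$-preserving maps which are compact on $L^2(\G)$.
\end{defi}

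This property of tracial von Neumann algebras passes to subalgebras, matrix amplifications and tensor products \cite{Jol02}, and to free products \cite{Boc93}. It holds for $L(W)$ if and only if the group $W$ has the Haagerup property \cite{Cho83}.

A subspace $K\subset\Pol(\G)$ is a right coideal if $\Delta(K)\subset K\otimes\Pol(\G)$, and left coideals are defined symmetrically. Sums, intersections and products of right coideals are right coideals. Orthogonal complements are taken with respect to $h$.

\begin{lem}\label{coideal}
Let $K'\subset K$ be right coideals. Then $K\ominus K'$ is a right coideal and $K=K'\oplus(K\ominus K')$. If $1\notin K$, then $h(K)=0$.
\end{lem}

\begin{proof}
The unitary comodule $\Pol(\G)$ is the orthogonal sum of its isotypic components, which are finite dimensional. This gives the first assertion. The second follows from $h(x)1=(\id\otimes h)\Delta(x)\in K$ for $x\in K$.
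\end{proof}

\subsection{Easy quantum reflection groups}

The algebra $C(H_N^{\infty+})$ is the universal $C^*$-algebra generated by a magic unitary $(p_{ij})_{i,j\in[N]}$ and unitaries $a_1,\dots,a_N$ such that $a_ip_{ij}=p_{ij}a_i$. The matrices
$$U_n=(a_i^np_{ij})_{i,j},\qquad n\in\Z,$$
are unitary corepresentations, and $U_1=(u_{ij})$ is the fundamental one. The quantum subgroup $H_N^{s+}$ is defined by $a_i^s=1$, see \cite{BV09}. We will use the following known result.

\begin{thm}[\cite{Lem15} for $s<\infty$, see \cite{FT24,FT25} in general]\label{known}
The dual of $H_N^{s+}$ has the Haagerup property for $N\ge4$ and $1\le s\le\infty$.
\end{thm}

We encode partitions by words. A \emph{word} is a formal expression $w=x_1^{n_1}\cdots x_m^{n_m}$, where the $x_r$ are letters, possibly repeated, and $n_r\in\Z$. No cancellation is performed, and the exponent $0$ is allowed. Two distinct letters $x,y$ \emph{cross} if $xyxy$ or $yxyx$ is a subsequence of $x_1\dots x_m$. A \emph{colouring} of $w$ is a map $\bi$ from its set of letters to $[N]$. We put
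$$e_\bi=e_{\bi(x_1)}\otimes\dots\otimes e_{\bi(x_m)},\qquad \xi_w=\sum_\bi e_\bi,\qquad U_w=U_{n_1}\otimes\dots\otimes U_{n_m}.$$
The coefficients of $U_w$ are denoted by $U_w[e,\eta]=(e^*\otimes1)U_w(\eta\otimes1)$.

\begin{defi}
A word $w$ is a \emph{relation} of $\G\subset H_N^{\infty+}$ if
\begin{equation}\label{rel}
U_w(\xi_w\otimes1)=\xi_w\otimes1
\end{equation}
holds over $C(\G)$. We call $\G$ an \emph{easy quantum reflection group} if $C(\G)$ is the quotient of $C(H_N^{\infty+})$ by a family of equations \eqref{rel}. Its \emph{diagonal group} $\Gamma$ is defined by $C^*(\Gamma)=C(\G)/\langle u_{ij}=0,\ i\ne j\rangle$.
\end{defi}

Words with exponents $\pm1$ are two-coloured partitions. Equation \eqref{rel} is unchanged if $x^n$ is replaced by $|n|$ copies of $x^{\pm1}$, or $x^0$ by $xx^{-1}$. By Tannaka--Krein duality, we thus obtain exactly the easy quantum groups of \cite{TW17} which are contained in $H_N^{\infty+}$. They all contain $S_N$. The word $x^s$ defines $H_N^{s+}$.

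\begin{nota}
We denote by $\cP\subset\Pol(\G)$ the algebra generated by the $p_{ij}$. If it is commutative, then $\cP=C(S_N)$. We denote by $Z$ the sum of all subcoalgebras of $\Pol(\G)$ which commute with $\cP$. It is a subcoalgebra and a unital $*$-subalgebra.
\end{nota}

\begin{lem}\label{left}
A left coideal $K$ which commutes with $\cP$ is contained in $Z$.
\end{lem}

\begin{proof}
For $x\in K$, the element $\Delta(x)_{23}$ commutes with $(\id\otimes\Delta)(U_0)=(U_0)_{12}(U_0)_{13}$. It commutes with $(U_0)_{13}$, because $\Delta(x)\in\Pol(\G)\otimes K$. Hence it commutes with $(U_0)_{12}$, so that all slices $(\id\otimes\omega)\Delta(x)$ commute with $\cP$. These slices span a subcoalgebra containing $K$.
\end{proof}

\subsection{Graph products over trees}

Let $\Gamma$ be a group with generators $a_1,\dots,a_N$, let $\Lambda$ be a subgroup and put $\Lambda_i=\langle\Lambda,a_i\rangle$. Assume that $\Gamma$ is the free product of $\Lambda_1,\dots,\Lambda_N$ amalgamated over $\Lambda$. The Bass--Serre tree $T$ has two kinds of vertices: the \emph{points} $go\in\Gamma/\Lambda$ and the \emph{lines} $g\ell_i\in\Gamma/\Lambda_i$. The point $go$ is adjacent to $g\ell_1,\dots,g\ell_N$.

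\begin{defi}
Let $\sim$ be a reflexive, symmetric and $\Gamma$-invariant relation on the points. We call $(\Gamma,\Lambda,\sim)$ a \emph{tree datum} if $\sim$ is convex, meaning that for $v\sim v'$ any two points of the geodesic $[v,v']$ are related. We then put
$$D=\langle t_v,\ v\in\Gamma/\Lambda\mid t_v^\nu=1,\ t_vt_{v'}=t_{v'}t_v\text{ if }v\sim v'\rangle,\qquad W=D\rtimes\Gamma,$$
where $gt_vg^{-1}=t_{gv}$.
\end{defi}

With $t=t_o$, we have
\begin{equation}\label{presW}
W=\langle\Gamma,t\mid t^\nu=1,\ [t,\Lambda]=1,\ [t,gtg^{-1}]=1\text{ if }go\sim o\rangle.
\end{equation}
For $S\subset T$, let $D_S$ be generated by the $t_v$ with $v$ a point of $S$. We use the following consequences of the normal form in graph products \cite{Gre90}. Each $d\in D$ has a syllable length $|d|$ and a finite support, and $d\in D_S$ if and only if $\supp(d)\subset S$. If $o\notin S$ and $S'$ is the set of points of $S$ related to $o$, then
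\begin{equation}\label{amalg}
D_{S\cup\{o\}}=D_S*_{D_{S'}}\big(D_{S'}\times\langle t\rangle\big).
\end{equation}

\section{Relations of easy quantum reflection groups}\label{relations}

In this section we attach a tree datum to an easy quantum reflection group $\G$.

\begin{nota}
Let $a_i,p_{ij}$ be elements of a unital $C^*$-algebra satisfying the defining relations of $C(H_N^{\infty+})$. Given a word $w=x_1^{n_1}\cdots x_m^{n_m}$ and a colouring $\bi$, put $g_0=1$ and
$$g_r=a_{\bi(x_1)}^{n_1}\cdots a_{\bi(x_r)}^{n_r},\qquad P^r_c=g_r\,p_{\bi(x_r)c}\,g_r^{-1}=g_{r-1}\,p_{\bi(x_r)c}\,g_{r-1}^{-1}.$$
Each $P^r=(P_c^r)_{c\in[N]}$ is a family of projections with sum $1$. For $0\le k\le l\le m$, the \emph{subword} $w_{k,l}=x_{k+1}^{n_{k+1}}\cdots x_l^{n_l}$ has \emph{value} $g_{k,l}=g_k^{-1}g_l$, and
\begin{equation}\label{product}
(U_{n_{k+1}})_{\bi(x_{k+1})j_{k+1}}\cdots(U_{n_l})_{\bi(x_l)j_l}=g_k^{-1}P^{k+1}_{j_{k+1}}\cdots P^l_{j_l}\,g_l.
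\end{equation}
We call $w_{k,l}$ an \emph{excursion} of $x$ if $k$ and $l+1$ are successive occurrences of $x$. If the value of this excursion commutes with all $p_{ij}$, then $P^k=P^{l+1}$.
\end{nota}

\begin{lem}\label{sum}
Let $x_1\dots x_m$ be a sequence of letters. For each letter $x$, let $P^x=(P^x_c)_{c\in[N]}$ be projections with sum $1$. Assume that $P^x$ and $P^y$ commute whenever $x$ and $y$ cross. Then, summing over all colourings,
$$\sum_\bj P^{x_1}_{\bj(x_1)}\cdots P^{x_m}_{\bj(x_m)}=1.$$
If moreover $y$ is a letter such that $P^y$ commutes with $P^x$ whenever $xyx$ is a subsequence, then the sum restricted to $\bj(y)=c$ equals $P^y_c$.
\end{lem}

\begin{proof}
We use induction on $m$. A letter occurring only once can be summed out, unless it is the distinguished letter $y$. Assume that no letter can be summed out. If no letter is repeated, there is nothing to prove. Otherwise, among all pairs of occurrences of a same letter, choose one at minimal distance, and let $x$ be its letter. A letter lying between the two occurs there only once. So it either occurs elsewhere and crosses $x$, or is the letter $y$. In both cases its projections commute with $P^x$. Hence one of the two occurrences of $x$ can be erased without changing the sum.
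\end{proof}

\begin{lem}\label{sufficient}
Equation \eqref{rel} holds as soon as, for every colouring of $w$:
\begin{enumerate}
\item[(a)] $g_m=1$;
\item[(b)] the value of every excursion commutes with all $p_{ij}$;
\item[(c)] $P^r$ and $P^{r'}$ commute whenever $x_r$ and $x_{r'}$ cross.
\end{enumerate}
\end{lem}

\begin{proof}
By (b), $P^r$ depends only on the letter $x_r$. So \eqref{product} and Lemma \ref{sum} give $U_w[e_\bi,\xi_w]=1$ for each colouring $\bi$. By unitarity, the sum of $U_w[e,\xi_w]^*U_w[e,\xi_w]$ over all standard basis vectors $e$ is $\|\xi_w\|^2$, the number of colourings. Hence the remaining coefficients vanish.
\end{proof}

We now prove a strong converse. The invariant subspaces in the proof are those attached to projective partitions in \cite{FW16}.

\begin{prp}\label{necessary}
Let $w$ be a relation of $\G$. The following hold for every colouring.
\begin{enumerate}
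\item If $w_{k,l}$ is an excursion, then $g_{k,l}\in Z$. Moreover $g_k^{-1}P^r_cg_k\in Z$ whenever $k<r\le l$ and $x_r$ also occurs outside $w_{k,l}$.
\item $g_m=1$.
\item If the values of a subword under all colourings commute with $\cP$, then they belong to $Z$.
\end{enumerate}
\end{prp}

\begin{proof}
For a subword $w'=w_{k,l}$, let $\cH_{w'}$ be the span of the vectors obtained from $\xi_w$ by applying linear forms to the tensor factors outside $w'$. By Frobenius reciprocity, $\cH_{w'}$ is the range of an intertwiner, so it is invariant under $U_{w'}$. It is spanned by the sums $\sum e_\bj$ over the colourings $\bj$ of $w'$ with prescribed values on the letters which also occur outside $w'$. In particular it contains $\xi_{w'}$ and, for each such letter $y$, the vectors $\eta_{y,c}=\sum_{\bj(y)=c}e_\bj$.

Assume that $w'$ is an excursion of $x$. The map $e_b\mapsto e_b\otimes e_b$ intertwines $U_n$ with $U_n\otimes U_0$ and with $U_0\otimes U_n$. So replacing $w'$ by $x^0w'x^0$ in $w$ gives another relation. By the previous paragraph, the span of the vectors $e_b\otimes\eta\otimes e_b$, with $\eta\in\cH_{w'}$, is invariant under $U_0\otimes U_{w'}\otimes U_0$. Thus each coefficient $\zeta=U_{w'}[e,\eta]$ satisfies $p_{ib}\zeta p_{i'b}=0$ for $i\ne i'$. Since $\sum_ip_{ib}=1$, it commutes with $\cP$. These coefficients span a subcoalgebra, whence
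\begin{equation}\label{inZ}
U_{w'}[e,\eta]\in Z\qquad\text{for every excursion $w'$ and every }\eta\in\cH_{w'}.
\end{equation}

Next let $w'=w_{k,l}$ be any subword. Assume that (1) is known for all excursions between two occurrences of a letter inside $w'$. Then, for $k<r\le l$, the family $P^r$ depends only on $x_r$. The families of $x$ and $y$ commute if $y$ occurs both inside and outside one of these excursions of $x$. Hence Lemma \ref{sum} and \eqref{product} give
\begin{equation}\label{values}
U_{w'}[e_\bi,\xi_{w'}]=g_{k,l},\qquad U_{w'}[e_\bi,\eta_{x_r,c}]=g_k^{-1}P^r_c\,g_l.
\end{equation}
Here $\bi$ is restricted to $w'$, and in the second formula $x_r$ also occurs outside $w'$.

Formulas \eqref{inZ} and \eqref{values} prove (1) by induction on the length of the excursion. So \eqref{values} holds for every subword, and $w'=w$ gives (2). Finally, if a standard basis vector $e$ does not come from a colouring of $w'$, then $e\perp\cH_{w'}$ and $U_{w'}[e,\xi_{w'}]=0$. The values of $w'$ therefore span the left coideal $\{U_{w'}[e,\xi_{w'}]\}_e$, and (3) follows from Lemma \ref{left}.
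\end{proof}

Modulo $p_{ij}=\delta_{ij}$, equation \eqref{rel} says that $g_m=1$ for all colourings. These equations present the diagonal group, and by (2) they already hold in $C(\G)$. \emph{We can thus identify $\Gamma$ with the group of unitaries $\langle a_1,\dots,a_N\rangle\subset\Pol(\G)$.}

\begin{nota}
A subword of a relation is \emph{closed} if all its values commute with $\cP$. In particular, relations and their excursions are closed. Let $\Lambda\subset\Gamma$ be the subgroup generated by the values of all closed subwords of all relations. Then $\Lambda\subset Z$, and $\Lambda_i=\langle\Lambda,a_i\rangle$ commutes with the row $(p_{ij})_j$. For $v=g\Lambda$ we can therefore put $\cP_v=g\cP g^{-1}$ and $Z_v=gZg^{-1}$.
\end{nota}

\begin{lem}\label{closed}
A non-empty closed subword can be written $w'w''$, where $w'$ and $w''$ are closed and
\begin{equation}\label{first}
w'=x^{m_0}E_1x^{m_1}\cdots E_qx^{m_q}
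\end{equation}
for some $q\ge0$ and some excursions $E_1,\dots,E_q$ of a letter $x$. Moreover, $\Gamma$ is the free product of the $\Lambda_i$ amalgamated over $\Lambda$.
\end{lem}

\begin{proof}
Let $x$ be the first letter of the subword, and let $w'$ end at its last occurrence there. The value of $w'$ lies in $\Lambda_{\bi(x)}$. Hence the value of $w''$ commutes with the row $\bi(x)$. It does not depend on $\bi(x)$, so it commutes with all rows. Thus $w''$ is closed, and so is $w'$.

Let $\widetilde\Gamma$ be the amalgamated free product, and let $\tilde a_i$ be the copy of $a_i\in\Lambda_i$. We claim that the value of a closed subword, computed in $\widetilde\Gamma$ with the $\tilde a_i$, belongs to $\Lambda$. It then equals the value in $\Gamma$. By induction on the length, the claim holds for $w''$ and the $E_j$. So the value of $w'$ lies in the subgroup $\Lambda_{\bi(x)}$ of $\widetilde\Gamma$, which injects in $\Gamma$. Its image lies in $\Lambda$, which proves the claim.

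Applied to the relations themselves, the claim shows that $a_i\mapsto\tilde a_i$ defines a section $\Gamma\to\widetilde\Gamma$ of the canonical map. It also shows that the image contains $\Lambda$, so that this section is surjective.
\end{proof}

\begin{prp}\label{datum}
If some relation of $\G$ has crossing letters, then $\cP$ is commutative. If $\cP$ is commutative, there is a tree datum $(\Gamma,\Lambda,\sim)$ such that:
\begin{enumerate}
\item $\cP_{v'}\subset Z_v$ whenever $v\sim v'$;
\item if $x_r$ and $x_{r'}$ cross in a relation then, for every colouring, the lines $g_r\ell_{\bi(x_r)}$ and $g_{r'}\ell_{\bi(x_{r'})}$ are adjacent to points $v$ and $v'$ respectively, with $v\sim v'$.
\end{enumerate}
\end{prp}

\begin{proof}
Fix a relation $w$. Say that $k\le l$ are equivalent if $w_{k,l}$ is closed, and write $[k]$ for the class of $k\in\{0,\dots,m\}$. Let $X_w$ be the simple graph whose vertices are the letters and the classes, with $x_r$ joined to $[r-1]$ and $[r]$. The path
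$$\gamma=([0],x_1,[1],\dots,x_m,[m])$$
covers all its edges. By induction with Lemma \ref{closed}, the part of $\gamma$ given by a closed subword is a null-homotopic loop: once the loops of the $E_j$ are removed, the loop of $w'$ stays in the star of $x$. Since excursions are closed, the part of $\gamma$ between two visits to a letter is null-homotopic as well. So a lift of $\gamma$ to the universal cover meets only one vertex above each vertex of $X_w$. Hence $X_w$ is a tree. Each colouring gives a graph morphism
$$\Phi:X_w\to T,\qquad \Phi([k])=g_ko,\qquad\Phi(x_r)=g_r\ell_{\bi(x_r)}.$$

Let $x,y$ be crossing letters and let $\alpha,\alpha'$ be classes on the geodesic $[x,y]$ of $X_w$, possibly equal. We claim that
\begin{equation}\label{claim}
\cP_{\Phi(\alpha')}\subset Z_{\Phi(\alpha)}.
\end{equation}
Exchanging $x$ and $y$ if necessary, we assume that $\alpha$ comes first. Let $x'$ be the letter just before $\alpha$ on the geodesic, and $y'$ the letter just after $\alpha'$. Every path from $x$ to $y$ visits $x'$ and later $y'$, so $x'$ and $y'$ cross. Choose an excursion $w_{k,l}$ of $x'$ such that $y'$ occurs both inside and outside it, and let $r$ be the first occurrence inside. The part of $\gamma$ from $[k]$ to $[r-1]$ joins a neighbour of $x'$ to a neighbour of $y'$ and avoids both letters. Therefore $[k]=\alpha$ and $[r-1]=\alpha'$. By Proposition \ref{necessary},
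$$g_{k,r-1}\,p_{\bi(y')c}\,g_{k,r-1}^{-1}\in Z.$$
As $g_{k,r-1}$ does not depend on $\bi(y')$, we get $g_{k,r-1}\cP g_{k,r-1}^{-1}\subset Z$, which is \eqref{claim}. For $\alpha=\alpha'$ this reads $\cP\subset Z$, so $\cP$ is commutative.

Assume now that $\cP$ is commutative, so that $\cP\subset Z$. Let $\sim$ consist of the diagonal and the $\Gamma$-translates of all pairs $(\Phi(\alpha),\Phi(\alpha'))$ as above, for all relations and colourings. It is convex, because $[\Phi(\alpha),\Phi(\alpha')]\subset\Phi([\alpha,\alpha'])$. Assertion (1) follows from \eqref{claim}. For (2), take the first and last classes on $[x_r,x_{r'}]$.
\end{proof}

\section{Easy quantum reflection groups as crossed products}\label{crossed}

\begin{nota}
In $C(S_N)$, where $p_{ij}(\sigma)=\delta_{\sigma(i),j}$, put
$$z_i=\sum_j\omega^jp_{ij},\qquad f_i=z_1z_i^*,$$
with $\omega$ a primitive $N$-th root of unity. The group $\Z_N$ acts freely on $S_N$ by shifting the values of a permutation. There are $\nu$ orbits, and the $f_i$ are constant on them. We fix a function $t\in C(S_N)$ which induces a bijection from the orbits to the $\nu$-th roots of unity. Then each $f_i$ is a polynomial in $t$. For each $i$, the elements $t^jz_i^k$, with $j\in\Z_\nu$ and $k\in\Z_N$, form an orthonormal basis of $C(S_N)$.
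\end{nota}

Given a tree datum, we use these polynomials to view the $f_i$ as unitaries of $\C[\langle t\rangle]\subset\C[W]$.

\begin{prp}\label{model}
Let $(\Gamma,\Lambda,\sim)$ be any tree datum. There is a $*$-automorphism $\beta$ of $\C[W]$ such that $\beta^N=\id$ and
$$\beta(t)=t,\qquad\beta(g)=f_igf_i^*\quad(g\in\Lambda_i).$$
Let $A_W=\C[W]\rtimes_\beta\Z_N$, and call $z_1$ the unitary implementing $\beta$. Then $t$ and $z_1$ generate a copy $\cP$ of $C(S_N)$ whose $i$-th row commutes with $\Lambda_i$. The algebras $\cP_{go}=g\cP g^{-1}$ satisfy $[\cP_v,\cP_{v'}]=0$ for $v\sim v'$.
\end{prp}

\begin{proof}
The $f_i$ commute with $\Lambda$, so the formula defines $\beta$ on the amalgamated product $\Gamma$, and $\beta$ fixes $\Lambda$. Let $go\sim o$. Write $g=\gamma_1\cdots\gamma_q$ with $\gamma_j\in\Lambda_{i_j}$, in such a way that all points $\gamma_1\cdots\gamma_jo$ lie on $[o,go]$. Since
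$$\beta(\gamma_j)=f_{i_j}(\gamma_jf_{i_j}^*\gamma_j^{-1})\gamma_j,$$
we have $\beta(g)=ug$ for a unitary $u\in\C[D_{[o,go]}]$. This algebra is commutative by convexity, so
\begin{equation}\label{fixed}
\beta(g)t\beta(g)^*=ut_{go}u^*=t_{go}.
\end{equation}
Thus $\beta$ respects the presentation \eqref{presW}. We have $\beta^N=\id$ because $\beta(f_i)=f_i$ and $f_i^N=1$.

The unitaries $t,z_1$ generate $\C[\Z_\nu\times\Z_N]=C(S_N)$, and $z_i=f_i^*z_1$ commutes with $\Lambda_i$ by definition of $\beta$. We can therefore set $z_{g\ell_i}=gz_ig^{-1}$. Then $\cP_v$ is generated by $t_v$ and $z_\ell$, for any line $\ell$ adjacent to $v$.

Let $v'\sim o$. By \eqref{fixed} and convexity, $z_1$ and the $t_v$ with $v\in[o,v']$ generate a commutative algebra. It contains $\cP_o$. If it contains $\cP_v$ for a point $v\ne v'$ of the geodesic, it contains $z_\ell$ for the next line, and hence the algebra of the next point. So it contains $\cP_{v'}$.
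\end{proof}

The Haar state is computed below by showing that it vanishes on reduced words, as is done for free wreath products in \cite{FT24}.

\begin{thm}\label{structure}
Let $\G$ be an easy quantum reflection group with $\cP$ commutative, and let $W$ be the group of its tree datum. Then $\Pol(\G)\simeq A_W$, by an isomorphism which preserves the $a_i$ and the $p_{ij}$. The Haar state is given by $h(wz_1^k)=\delta_{w,1}\delta_{k,0}$ for $w\in W$ and $k\in\Z_N$. In particular, $W$ is the group of unitaries generated by $a_1,\dots,a_N$ and $t$, and
$$L^\infty(\G)\simeq L(W)\rtimes\Z_N.$$
\end{thm}

\begin{proof}
\emph{Step 1: the isomorphism.} By Proposition \ref{datum} (1), the group $\Gamma\subset\Pol(\G)$ and the unitary $t\in\cP$ satisfy \eqref{presW}. The unitary $z_1=f_iz_i$ implements $\beta$, since $z_i$ commutes with $\Lambda_i$. This gives a surjective $*$-homomorphism $A_W\to\Pol(\G)$.

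Conversely, consider the elements $a_i,p_{ij}$ of $A_W\subset C^*(W)\rtimes\Z_N$. Every relation of $\G$ satisfies the conditions of Lemma \ref{sufficient} there. Indeed, (a) holds in $\Gamma$, (b) holds because excursions have their values in $\Lambda$, and (c) follows from Propositions \ref{datum} (2) and \ref{model}. This gives the inverse map.

We now identify the two algebras, and let $\tau$ be the linear form given by $\tau(wz_1^k)=\delta_{w,1}\delta_{k,0}$. The algebra is $\Z_N$-graded, with $\C[W]$ in degree $0$ and each $z_\ell$ in degree $1$. Both $h$ and $\tau$ are invariant under conjugation by $\Gamma$. We have to prove that $h=\tau$.

\emph{Step 2: the algebra of a subtree.} Let $S\subset T$ be a subtree containing a line $\ell$. Let $M_S$ be the algebra generated by the $t_v$ and $z_{\ell'}$, for all points $v$ and lines $\ell'$ of $S$. If $\ell'$ and $\ell''$ are adjacent to $v$, then $z_{\ell'}z_{\ell''}^*$ is a polynomial in $t_v$. Hence $z_\ell z_{\ell'}^*\in\C[D_S]$ for every line $\ell'\in S$. Each $t_v$ with $v\in S$ commutes with one of these $z_{\ell'}$. So $z_\ell$ normalizes $\C[D_S]$, and
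\begin{equation}\label{MS}
M_S=\bigoplus_{k\in\Z_N}\C[D_S]z_\ell^k.
\end{equation}
Taking $S=T$ and $\ell=g\ell_1$, we get $M_Tg=\bigoplus_k\C[D]gz_1^k$. Thus $\Pol(\G)=\bigoplus_{g\in\Gamma}M_Tg$. By \eqref{product}, $M_Tg$ is spanned by the products $(U_{n_1})_{i_1j_1}\cdots(U_{n_m})_{i_mj_m}$ such that $a_{i_1}^{n_1}\cdots a_{i_m}^{n_m}=g$. It is therefore a right coideal. For $g\ne1$, Lemma \ref{coideal} shows that $h$ vanishes on it, as does $\tau$. It remains to treat $M_T$.

\emph{Step 3: the induction.} Let $X$ be a finite connected subset of the Cayley graph of $\Gamma$, in which $g$ is joined to $ga_i^{\pm1}$. The points $go$ and lines $g\ell_i$, with $g\in X$ and $i\in[N]$, form a subtree $S(X)$. The algebra $M_{S(X)}$ is generated by the $\cP_{go}$ with $g\in X$, and these algebras exhaust $M_T$. We prove that $h=\tau$ on $M_{S(X)}$ by induction on $|X|$. If $|X|=1$, both forms are the uniform measure on $S_N$.

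Let $|X|>1$. After a translation, we may assume that $1\in X$, and that $X'=X\setminus\{1\}$ is connected and contains some $a_i^{\pm1}$. Put $S=S(X')$ and $\ell=\ell_i\in S$. If $o\in S$, then $S(X)=S$ and we are done. So assume that $o\notin S$.

We first check that $M_S$ is a right coideal. Write $g\in X'$ as $a_{i_1}^{\epsilon_1}\cdots a_{i_q}^{\epsilon_q}$, with all non-empty prefixes in $X'$, and let $j\in[N]$. The products
$$(U_{\epsilon_1})_{i_1\bullet}\cdots(U_{\epsilon_q})_{i_q\bullet}\,(U_0)_{j\bullet}\,(U_{-\epsilon_q})_{i_q\bullet}\cdots(U_{-\epsilon_1})_{i_1\bullet},$$
with arbitrary column indices, span a right coideal. It lies in $M_S$ by \eqref{product}, and it contains all $gp_{jc}g^{-1}$. These coideals generate $M_S$, as required.

It follows that $B=M_S\cap Z$ is a right coideal, and it commutes with $\cP$. The space $\C[z_\ell]=\operatorname{span}_jp_{ij}$ is a right coideal too. Hence so is
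$$\cP^\circ=\cP\ominus\C[z_\ell]=\operatorname{span}\{t^jz_\ell^k:j\ne0\}.$$
Let $\cR$ be the span of the products
\begin{equation}\label{reduced}
y_0c_1y_1\cdots c_qy_q,\qquad q\ge1,
\end{equation}
where $c_1,\dots,c_q\in\cP^\circ$, $y_0,y_q\in M_S$ and $y_1,\dots,y_{q-1}\in M_S\ominus B$. It is a right coideal by Lemma \ref{coideal}. For $b\in B$ and $c,c'\in\cP^\circ$ we have $cbc'=bcc'\in M_S+M_S\cP^\circ$. An induction on the number of factors therefore gives $M_{S(X)}=M_S+\cR$.

\emph{Step 4: both forms vanish on $\cR$.} Let $\partial\subset S$ be the subtree spanned by $\ell$ and the points $v\in S$ such that $v\sim o$. Every geodesic from $o$ to $S$ goes through $\ell$. By convexity, all points of $\partial$ are related to $o$. Thus $M_\partial\subset B$, by Proposition \ref{datum} (1).

By the induction hypothesis and the trace property of $h$, the basis $\{dz_\ell^k\}$ of $M_S$ given by \eqref{MS} is orthonormal. Hence
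$$M_S\ominus B\ \subset\ M_S\ominus M_\partial=\bigoplus_k\C[D_S\setminus D_\partial]z_\ell^k.$$
Conjugation by $z_\ell\in M_\partial$ preserves $M_S\ominus M_\partial$, and so it preserves its degree $0$ part $\C[D_S\setminus D_\partial]$. It also preserves $\C[D_S]$ and fixes $t$. Moving all powers of $z_\ell$ to the right, we write \eqref{reduced} as a linear combination of elements
$$d_0t^{j_1}d_1\cdots t^{j_q}d_q\,z_\ell^k,$$
with all $j_r\ne0$, $d_0,d_q\in D_S$ and $d_1,\dots,d_{q-1}\in D_S\setminus D_\partial$. By \eqref{amalg}, $d_0t^{j_1}\cdots t^{j_q}d_q\ne1$. Thus $\tau(\cR)=0$. In particular $1\notin\cR$, and Lemma \ref{coideal} gives $h(\cR)=0$. This completes the induction.

Since $h=\tau$ is a trace, $\beta$ extends to $L(W)$, and the description of $L^\infty(\G)$ follows.
\end{proof}

\section{Haagerup property for easy quantum reflection groups}\label{HAP}

We first dispose of the free case. The description of $\G$ in the proof is due to Tarrago and Weber \cite{TW17}, and we derive it here in the form we need.

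\begin{prp}\label{free}
If $\cP$ is not commutative, then $\widehat\G$ and $\Gamma$ have the Haagerup property.
\end{prp}

\begin{proof}
Here $N\ge4$, and no relation has crossing letters by Proposition \ref{datum}. Define $b,k\ge0$ by
$$b\Z=\{n:a_1^n=\dots=a_N^n\},\qquad k\Z=\{n:a_1^n=\dots=a_N^n=1\}.$$
The unitary $\zeta=a_1^b$ is central and group-like. In a non-empty relation, some letter has all its occurrences adjacent. Varying its colour in $g_m=1$, we see that its total exponent lies in $b\Z$. Erasing it leaves a word whose value is still independent of the colouring, so we can repeat the argument. Thus every letter has total exponent in $b\Z$. Constant colourings show that the sum of all exponents lies in $k\Z$.

An excursion contains all or none of the occurrences of each letter. So the equations $a_i^b=a_j^b$ and $a_i^k=1$ alone imply the conditions of Lemma \ref{sufficient}, and they define $C(\G)$. If $b=0$, then $\G=H_N^{\infty+}$, the group $\Gamma$ is free, and Theorem \ref{known} applies.

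Let $b\ge1$, and let $\gamma$ generate $\Z/k\Z$. Then $u_{ij}\mapsto u_{ij}\otimes\gamma$ defines a morphism of Hopf $*$-algebras
$$\Pol(\G)\to\Pol(H_N^{b+})\otimes\C[\Z/k\Z].$$
To see that it is injective, grade $\Pol(\G)$ by $\Z/k\Z$, with $u_{ij}$ in degree $1$. We must show that the kernel $(\zeta-1)\Pol(\G)$ of $\Pol(\G)\to\Pol(H_N^{b+})$ contains no non-zero homogeneous element. Fix a degree $n$. The linear map which multiplies by $\zeta^{-r}$ in degree $n+rb$, and is $0$ in the other degrees, kills this kernel and is the identity in degree $n$. This proves injectivity.

An injective Hopf morphism preserves the Haar states. So $L^\infty(\G)$ embeds in $L^\infty(H_N^{b+})\bar\otimes L(\Z/k\Z)$, and Theorem \ref{known} applies again. Also $\Gamma$ embeds in $\Z_b^{*N}\times\Z/k\Z$, which has the Haagerup property.
\end{proof}

We can now state the general criterion.

\begin{thm}\label{main}
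Let $N\ge2$ and let $\G\subset H_N^{\infty+}$ be an easy quantum reflection group. If the $p_{ij}$ do not commute, then $\widehat\G$ has the Haagerup property. If they commute, then $\widehat\G$ has the Haagerup property if and only if the group $W=\langle a_1,\dots,a_N,t\rangle=D\rtimes\Gamma$ has it.
\end{thm}

\begin{proof}
The first case is Proposition \ref{free}. In the second, Theorem \ref{structure} gives trace-preserving inclusions $L(W)\subset L^\infty(\G)\subset M_N(\C)\otimes L(W)$.
\end{proof}

\emph{From now on $N\ge3$.} When $\cP$ is commutative, the $t_v$ are then pairwise distinct. So $\Lambda$ is exactly the centralizer of $\cP$ in $\Gamma$, and $v\sim v'$ if and only if $\cP_v$ and $\cP_{v'}$ commute.

\begin{prp}\label{normal}
Assume that $\cP$ is commutative and that $\Lambda$ is normal in $\Gamma$. Then $\widehat\G$ has the Haagerup property if and only if $\Gamma$ has it.
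\end{prp}

\begin{proof}
The group $Q=\Gamma/\Lambda$ is the free product of the cyclic groups $\Lambda_i/\Lambda$, so it has the Haagerup property. We have embeddings $\Gamma\subset W\subset\Gamma\times(D\rtimes Q)$. By Theorem \ref{main}, it suffices to show that $D\rtimes Q$ has the property.

The support is a $Q$-equivariant map from $D$ to the finite subsets of $Q$, with $\supp(d^{-1})=\supp(d)$ and $\supp(dd')\subset\supp(d)\cup\supp(d')$. In this situation, \cite[Theorem 5.1]{CSV12} says that $D\rtimes Q$ has the Haagerup property if $D$ carries a $Q$-invariant conditionally negative definite function which is proper on $D_S$ for each finite $S\subset Q$.

The syllable length is invariant and has this properness. It is known to be conditionally negative definite (see \cite{AD13}), for the following reason. Let $D^v$ be generated by the $t_{v'}$ with $v'\sim v$ and $v'\ne v$. The assignment $c\mapsto\delta_{cD^v}-\delta_{D^v}$, for $c\in\langle t_v\rangle$, extends to a cocycle $D\to\bigoplus_v\ell^2(D/D^v)$. By the normal form, its squared norm at $d$ is $2|d|$.
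\end{proof}

\begin{crl}\label{treelike}
Let $\G$ be an easy quantum reflection group. Assume that $a_1^n,\dots,a_N^n$ all commute with $\cP$ only when they are all equal to $1$. Then $\widehat\G$ and $\Gamma$ have the Haagerup property.
\end{crl}

\begin{proof}
By Proposition \ref{free} we may assume that $\cP$ is commutative. We show by induction that closed subwords have value $1$. In Lemma \ref{closed}, this holds for $w''$ and the $E_j$. The values of the closed subword \eqref{first} are then $a_1^n,\dots,a_N^n$ with $n=\sum m_j$, and they are trivial by hypothesis. So $\Lambda=\{1\}$, the group $\Gamma$ is a free product of cyclic groups, and Proposition \ref{normal} applies.
\end{proof}

The next lemma will be used to show that $W$ cannot in general be replaced by $\Gamma$. Let $F$ be the free group on $y_1,\dots,y_N$. Each map $\phi:[N]\to[N]$ induces an endomorphism $y_j\mapsto y_{\phi(j)}$ of $F$, still denoted by $\phi$.

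\begin{lem}\label{kazhdan}
For every prime $q$ there is a normal subgroup $R\subset F$, stable under all $\phi$, such that the $y_j$ have order $q$ in $F/R$ and $F/R$ contains an infinite subgroup $\Sigma$ with property $(T)$.
\end{lem}

\begin{proof}
By \cite[Theorem 1.4]{AMO07}, two finitely generated non-elementary properly relatively hyperbolic groups have a common quotient of the same kind. We apply this twice, to $\Z_q^{*3}$, an infinite hyperbolic group with property $(T)$, and the free product of two copies of Higman's group. The result is infinite, finitely generated and has no non-trivial finite quotient. Its quotient $\Sigma$ by a maximal normal subgroup is an infinite simple quotient of $\Z_q^{*3}$ with property $(T)$. Non-trivial conjugacy classes of $\Sigma$ are infinite. So there is a surjection $\rho:F\to\Sigma$ which sends the $y_j$ to distinct elements of order $q$.

Put $K_\phi=\ker(\rho\circ\phi)$ and $R=\bigcap_\phi K_\phi$. Only the embedding of $\Sigma$ needs a proof. If $K_\phi\subset\ker\rho$, then $\phi$ is injective, since the $\rho(y_j)$ are distinct. Then $F/K_\phi\simeq\Sigma$ is simple, and $K_\phi=\ker\rho$. Each $K_\phi\ne\ker\rho$ is therefore mapped onto $\Sigma$ by $\rho$. So is the intersection $K$ of these subgroups, because it contains their iterated commutator and $\Sigma$ is perfect. Thus $K/R=K/(K\cap\ker\rho)\simeq\Sigma$.
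\end{proof}

\begin{thm}\label{prime}
Let $N\ge3$ and $1\le s\le\infty$.
\begin{enumerate}
\item Assume that $s$ is $1$ or a prime, and let $\G\subset H_N^{s+}$ be easy. Then $\widehat\G$ has the Haagerup property if and only if its diagonal group has it. This is always the case when the $p_{ij}$ are not all central.
\item Assume that $s$ is composite or infinite. Then there is an easy $\G\subset H_N^{s+}$ with diagonal group $\Z_s^{*N}$ such that $\widehat\G$ does not have the Haagerup property.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Proposition \ref{free} we may assume that $\cP$ is commutative. The integers $n$ for which all $a_i^n$ commute with $\cP$ form a subgroup containing $s\Z$. If it is $s\Z$, Corollary \ref{treelike} applies. Otherwise it is $\Z$. Then $\cP$ is central, $\Lambda=\Gamma$, and Proposition \ref{normal} applies.

(2) Write $s=\kappa q$ with $q$ prime and $\kappa\ge2$. If $s=\infty$, take $\kappa=q=2$. Let $R$ and $\Sigma=K/R$ be as in Lemma \ref{kazhdan}. For $r\in R$, let $r_\kappa$ be the word obtained from the reduced word of $r$ by multiplying all exponents by $\kappa$. With two new letters $x,y$, let $\G\subset H_N^{s+}$ be defined by the relations
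$$w_r=x^0\,y^{-1}\,r_\kappa\,y\;x^0\,y^{-1}\,(r^{-1})_\kappa\,y,\qquad r\in R.$$
These words are trivial in the free group, so $\Gamma=\Z_s^{*N}$. The letters $x,y$ cross, so $\cP$ is commutative. Define $\iota:F\to\Gamma$ by $\iota(y_j)=a_j^\kappa$. Proposition \ref{necessary}, applied to the excursion of $x$, shows that $a_1^{-1}\iota(R)a_1$ commutes with $\cP$. Thus
$$t'=a_1ta_1^{-1}\in W\quad\text{commutes with }\iota(R).$$

We claim that the set $\Omega=\{\iota(g)t'\iota(g)^{-1}:g\in K\}$ is infinite. Put $\bar\Lambda=F/R$. Let $\bar\Lambda_j$ be the free product of $\bar\Lambda$ and a cyclic group $\langle\bar a_j\rangle$ of order $\kappa q$, amalgamated along $y_j=\bar a_j^\kappa$. Let $\bar\Gamma$ be the free product of the $\bar\Lambda_j$ amalgamated over $\bar\Lambda$. Declaring all points related, we get a tree datum, with group $\bar W$.

In $A_{\bar W}$, the words $w_r$ satisfy the conditions of Lemma \ref{sufficient}. Indeed, all values of $r_\kappa$ are trivial, because $R$ is stable under the maps $\phi$. This gives (a), and (b) for the excursion of $x$. Any other excursion consists of powers of the $y_j^{\kappa}$ and possibly one piece $x^0$ or $yx^0y^{-1}$, so its values lie in $\bar\Lambda$. Condition (c) follows from Proposition \ref{model}. We obtain a homomorphism $W\to\bar W$ with $a_j\mapsto\bar a_j$ and $t\mapsto t$. It sends $\iota(g)t'\iota(g)^{-1}$ to $t_{\bar g\bar a_1o}$, where $\bar g=gR$. The stabilizer of $\bar a_1o$ in $\bar\Lambda$ is $\bar\Lambda\cap\bar a_1\bar\Lambda\bar a_1^{-1}$. Since $\bar a_1\notin\langle\bar a_1^\kappa\rangle$, the normal form in $\bar\Lambda_1$ shows that this is the finite group $\langle y_1\rangle$. As $\Sigma$ is infinite, the claim follows.

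We conclude with the argument of \cite[Theorem 3.1]{CI11}, using standard forms in place of measures. Let $\varphi_n$ be normalized positive definite functions on $W$ converging pointwise to $1$, with GNS representations $(\pi_n,\xi_n)$. The group $F/R$ acts on the von Neumann algebra $\mathcal N_n=\pi_n(\iota(R))'$ by conjugation. The vector states $\omega_n$ of the $\xi_n$ on $\mathcal N_n$ satisfy $\|g\omega_n-\omega_n\|\to0$ for each $g\in F/R$. Let $\eta_n$ represent $\omega_n$ in the positive cone of $L^2(\mathcal N_n)$. For the standard implementation of the action, the Powers--St\o rmer inequality gives
$$\|g\eta_n-\eta_n\|^2\le\|g\omega_n-\omega_n\|\le2\|g\eta_n-\eta_n\|.$$
So the $\eta_n$ are almost invariant, and property $(T)$ yields $\sup_{g\in\Sigma}\|g\omega_n-\omega_n\|\to0$. Since $\pi_n(t')\in\mathcal N_n$, the functions $\varphi_n$ converge to $1$ uniformly on the infinite set $\Omega$. Hence $W$ does not have the Haagerup property, and by Theorem \ref{main} neither does $\widehat\G$.
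\end{proof}

\begin{crl}\label{orth}
Let $N\ge3$ and let $\G\subset O_N^+$ be an orthogonal easy quantum group. Then $\widehat\G$ has the Haagerup property if and only if the diagonal group of $\G$ has it.
\end{crl}

\begin{proof}
If the category of $\G$ contains the four-block partition, then $\G\subset H_N^{2+}$ and Theorem \ref{prime} applies. There are nine other categories \cite{Web13}, and for these both properties are known to hold. Five of them give subgroups of $O_N^*$. Their diagonal groups are virtually abelian and their von Neumann algebras are of type I, by \cite{BD13}. The other four give $O_N^+$, with diagonal group $\Z_2^{*N}$, and three bistochastic quantum groups with finite diagonal group. The Hopf algebras of the latter embed in $\Pol(O_{N-1}^+)\otimes\C[\Z_2]$ or $\Pol(O_{N-1}^+)*\C[\Z_2]$, see \cite{Web13}. We conclude by \cite{Bra12} and the permanence properties recalled in Section \ref{prelim}.
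\end{proof}

\begin{rque}
Corollary \ref{treelike} covers quantum groups which are not weakly amenable, so it cannot be obtained from the central approximation property of \cite{DFY14}. Let $s\ge2$ and define $\G\subset H_N^{s+}$ by the words $(x^0wy^0w^{-1})^2$, where $w$ runs over the words with pairwise distinct letters other than $x,y$. All $\cP_v$ commute, by Proposition \ref{necessary}. By Lemma \ref{sufficient}, these relations hold in the algebra of the tree datum with $\Gamma=\Z_s^{*N}$, $\Lambda=\{1\}$ and all points related. Hence this is the tree datum of $\G$, and $W=\Z_\nu\wr\Z_s^{*N}$. This group is not weakly amenable \cite{Oza12}. So $L^\infty(\G)$ has the Haagerup property but not the weak$^*$ completely bounded approximation property.
\end{rque}

\begin{rque}
Easiness enters through Section \ref{relations} and Step 1 of Theorem \ref{structure}. We make no claim about non-easy quantum subgroups of $H_N^{s+}$.
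\end{rque}

\end{document}
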